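\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\title{Kronecker Moduli Spaces Are Compactifications of Affine Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
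\maketitle

\begin{abstract}
We prove that a fine moduli space of stable representations of an acyclic quiver has a Zariski open subset isomorphic to an affine space whenever its Picard number is at most four. This gives the open cell predicted by Reineke's cell decomposition conjecture for all Kronecker moduli spaces of coprime dimension vector, and more generally for all quivers with at most five vertices. For Kronecker moduli spaces we also obtain the cell of codimension one, and a polynomial normal form for a general tuple of matrices. The proof alternates between Luna's slice theorem and the Bia{\l}ynicki-Birula decomposition. The full conjecture remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

King's moduli spaces of quiver representations \cite{King} parametrize configurations of linear maps up to change of basis. When the quiver is acyclic and the moduli space is fine, one obtains a smooth projective variety which resembles a Grassmannian in several ways. It is rational \cite{Schofield01}, and its cohomology is generated by Chern classes of universal bundles \cite{KingWalter}. Reineke conjectured that it also has a cell decomposition, that is, a filtration by closed subsets whose successive differences are affine spaces; see \cite{Reineke}.

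The first thing this conjecture predicts is that the moduli space contains an open affine space. This is much stronger than rationality. For example, the smooth projective threefolds of Picard number one which contain $\A^3$ are $\PP^3$, the quadric, the quintic del Pezzo threefold, and certain special Fano threefolds of genus $12$ \cite{Furushima}. Describing such compactifications of $\A^n$ in all dimensions is a problem of Hirzebruch \cite{Hirzebruch}.

In this paper we construct the open cell when the Picard number is small. We impose no condition on the number of arrows, on the size of the dimension vector, or on the stability chamber. We work over $\C$.

\begin{thm}[Theorem \ref{thm: open cell}]\label{main theorem}
Let $M$ be a fine moduli space of stable representations of an acyclic quiver. If the Picard number of $M$ is at most $4$, then $M$ has a Zariski open subset isomorphic to $\A^{\dim M}$.
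\end{thm}

The hypothesis holds for every quiver with at most five vertices. For such quivers we may also allow oriented cycles (Corollary \ref{cor: five vertices}).

The basic example is the Kronecker moduli space $K_m(a,b)$, which parametrizes stable $m$-tuples of linear maps $\C^a\to\C^b$ up to the action of $GL(a)\times GL(b)$.

\begin{thm}[Section \ref{subsection: Kronecker}]\label{Kronecker theorem}
Let $a,b$ be coprime positive integers, and suppose that $K=K_m(a,b)$ is nonempty of dimension $n=mab-a^2-b^2+1>0$.
\begin{enumerate}
\item There is a prime divisor $D\subset K$, generating $\Pic(K)\cong\Z$, such that $K\setminus D\cong\A^n$ and $D$ has an open subset isomorphic to $\A^{n-1}$.
\item There is a polynomial map $\A^n\to\Hom(\C^a,\C^b)^m$ whose values are stable and pairwise inequivalent, such that a general $m$-tuple is equivalent to one of these values.
\end{enumerate}
\end{thm}

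We do not prove Reineke's conjecture itself, even for Kronecker moduli spaces, and we do not know whether Theorem \ref{main theorem} holds for all Picard numbers. We reduce both questions to a class of quivers whose underlying graph is a tree (Proposition \ref{prop: reduction to trees}).

\paragraph{Outline of the Proof.}
Rescaling the arrows defines torus actions on $M$. The open stratum of the Bia{\l}ynicki-Birula decomposition is a bundle of affine spaces over a fixed component $Z$, and $Z$ is a moduli space for a covering quiver. Iterating this well-known construction leads to trees, for which rescaling the arrows acts trivially. These trees can be arbitrarily large, even if one starts with two vertices.

To continue, we use the fact that the Picard number of this particular component $Z$ is at most that of $M$. If the covering quiver has many vertices, its unstable locus must therefore contain many divisors. The complement of these divisors is a smooth affine variety with no nonconstant invariant functions. Luna's slice theorem then presents $Z$ as a moduli space for a new quiver with exactly $\rho(Z)+1$ vertices.

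If $Z$ is not a point and $\rho(Z)\le4$, the new quiver cannot be a tree. Rescaling one of its arrows gives a nontrivial torus action on $Z$, which need not extend to $M$. We conclude by induction on the dimension.

\paragraph{Structure of the article.}
Section \ref{section: quiver moduli} fixes notation and computes the Picard number. In Section \ref{section: tight}, we remove the unstable divisors and construct the torus actions. Section \ref{section: cells} describes fixed components and attracting sets, and proves the two theorems.

\paragraph{Related works.}
The description of fixed points by covering quivers is due to Reineke and Weist; see \cite{Weist}. The closest earlier work is that of Boos and Franzen \cite{BoosFranzen}, who describe the attracting sets and obtain generic normal forms in cases where the dense attracting set belongs to an isolated fixed point. Cell decompositions for framed moduli spaces with trivial stability were constructed by Engel and Reineke \cite{EngelReineke}. Cellular normal forms are studied by Kinser and Weist \cite{KinserWeist}.

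The quiver produced in Section \ref{section: tight} is a local quiver in the sense of Adriaenssens and Le Bruyn \cite{AL}, and the reduction is a geometric counterpart of Schofield's passage to a perpendicular category \cite{Schofield91}. Other ways of simplifying a quiver without changing its moduli space appear in \cite{AvS} in the toric case, from which we borrow the word ``tight'', and in \cite{Domokos}. Vector fields on quiver moduli spaces are computed in \cite{BBFR} under a hypothesis on the unstable locus; we prove directly the weaker statement that we need.

\section{Quiver Moduli Spaces}\label{section: quiver moduli}

\subsection{Notation}

Let $Q=(Q_0,Q_1)$ be a finite quiver and $d$ a dimension vector. We always discard the vertices where $d$ vanishes, so that $d_i>0$ for all $i\in Q_0$. Put
\[
R=\prod_{\alpha:i\to j}\Hom(\C^{d_i},\C^{d_j}),\qquad
G=\prod_{i\in Q_0}GL(d_i),\qquad PG=G/\Gm,
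\]
where $\Gm$ is the subgroup of scalars. The action is $(gx)_\alpha=g_jx_\alpha g_i^{-1}$. If $X$ is the representation given by $x\in R$, then the stabilizer of $x$ is $\Aut(X)$, and the normal space to its orbit is the $\Aut(X)$-module $\Ext^1(X,X)$.

Let $\theta:\Z^{Q_0}\to\Z$ be linear with $\theta(d)=0$. A representation of dimension vector $d$ is \emph{semistable} if $\theta(\underline{\dim}\,X')\le0$ for all subrepresentations $X'$. It is \emph{stable} if the inequality is strict for all nonzero proper ones. We write $R^{st}\subset R^{ss}$ for the corresponding open subsets.

A function $f$ is a \emph{semi-invariant of weight} $\theta$ if
\[
f(gx)=\prod_i\det(g_i)^{-\theta_i}f(x).
\]
By \cite{King}, $R^{ss}$ is the union of the nonvanishing loci of the semi-invariants of weights $k\theta$ with $k>0$. Its good quotient $M(Q,d,\theta)$ is projective over $\operatorname{Spec}\C[R]^G$.

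\begin{definition}
The triple $(Q,d,\theta)$ is \emph{fine} if $\gcd_i(d_i)=1$ and $R^{ss}=R^{st}\neq\emptyset$. A \emph{fine quiver moduli space} is a variety isomorphic to $M(Q,d,\theta)$ for a fine triple with $Q$ acyclic.
\end{definition}

We use the following standard facts \cite{King,Reineke}. For a fine triple, $Q$ is connected and $R^{st}\to M=M(Q,d,\theta)$ is a principal $PG$-bundle. The variety $M$ is smooth and irreducible, and it carries a universal representation. Its dimension is
\begin{equation}\label{eq: dimension}
\dim M=1-q(d),\qquad q(d)=\sum_{i}d_i^2-\sum_{\alpha:i\to j}d_id_j .
\end{equation}
If $Q$ is acyclic, then $M$ is projective.

\subsection{The Picard Number}

We write $\rho(M)$ for the rank of $\Pic(M)$. A fine quiver moduli space is smooth, projective and unirational, so $\rho(M)=b_2(M)$.

\begin{lemma}\label{lemma: Picard}
Let $(Q,d,\theta)$ be a fine triple with moduli space $M$. Then $\Pic(M)$ is a quotient of $\Z^{|Q_0|-1}$. If $R\setminus R^{st}$ has no component of codimension one, then $\Pic(M)\cong\Z^{|Q_0|-1}$.
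\end{lemma}

\begin{proof}
Line bundles on $M$ correspond to $PG$-linearized line bundles on $R^{st}$. Every line bundle on $R^{st}$ is trivial, since $R^{st}$ is open in a vector space. As $PG$ is connected, every linearization of the trivial bundle is given by a character. Thus $\Pic(M)$ is the quotient of the character group of $PG$, which is $\Z^{|Q_0|-1}$, by the weights of invertible functions on $R^{st}$. If the complement of $R^{st}$ contains no divisor, these functions extend to invertible functions on $R$, so they are constant.
\end{proof}

\section{Tight Presentations}\label{section: tight}

\subsection{Removing the Unstable Divisors}

\begin{definition}
A fine triple $(Q,d,\theta)$ is \emph{tight} if $Q$ is acyclic and $R\setminus R^{st}$ has no component of codimension one.
\end{definition}

The condition on the unstable locus is usually called ample stability \cite{FRS}. To achieve it, we use the following consequence of the slice theorem.

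\begin{thm}[Luna {\cite[III.1]{Luna}}]\label{thm: Luna}
Let a reductive group $G$ act on a smooth irreducible affine variety $Y$ with $\C[Y]^G=\C$. Let $y$ be a point of the unique closed orbit, let $L$ be its stabilizer, and put $N=T_yY/T_y(Gy)$. Then $L$ is reductive, and there is a $G$-equivariant isomorphism $Y\cong G\times^LN$.
\end{thm}

\begin{proposition}\label{prop: tight}
Every fine quiver moduli space $M$ is isomorphic to the moduli space of a tight triple. The quiver of such a triple has $\rho(M)+1$ vertices.
\end{proposition}

\begin{proof}
The second assertion follows from Lemma \ref{lemma: Picard}. For the first, write $M=M(Q,d,\theta)$, and let $Y\subset R$ be the complement of the divisorial components of $R\setminus R^{st}$. It is a $G$-invariant smooth affine variety which contains $R^{st}$.

\textbf{Step 1.} \textit{Construction of the new triple.}
An invariant function on $Y$ restricts to an invariant function on $R^{st}$. It descends to the projective variety $M$, so it is constant. By Theorem \ref{thm: Luna}, there is a representation $X$ such that
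\[
Y\cong G\times^LN,\qquad L=\Aut(X),\qquad N=\Ext^1(X,X).
\]
The subgroup $1+\operatorname{rad}\End(X)$ of $L$ is normal and unipotent. Since $L$ is reductive, $\End(X)$ is semisimple. Therefore
\[
X\cong\bigoplus_{j=1}^sX_j\otimes\C^{d'_j},\qquad d'_j>0,
\]
where $\End(X_j)=\C$ and $\Hom(X_j,X_k)=0$ for $j\neq k$. It follows that
\[
L=\prod_jGL(d'_j),\qquad
N=\bigoplus_{j,k}\Ext^1(X_j,X_k)\otimes\Hom(\C^{d'_j},\C^{d'_k}).
\]
Thus $N$ is the space of representations of dimension vector $d'$ of the quiver $Q'$ with vertices $1,\dots,s$ and $\dim\Ext^1(X_j,X_k)$ arrows from $j$ to $k$.

We have $\C[N]^L=\C[Y]^G=\C$. The trace along an oriented cycle would be a nonconstant invariant, so $Q'$ is acyclic. The equality $d=\sum_jd'_j\,\underline{\dim}\,X_j$ gives $\gcd_j(d'_j)=1$. Put $\theta'_j=\theta(\underline{\dim}\,X_j)$. Then $\theta'(d')=0$, and the character of $G$ defined by $\theta$ restricts to the character of $L$ defined by $\theta'$.

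\textbf{Step 2.} \textit{The moduli space is unchanged.}
Restriction identifies semi-invariants of weight $k\theta$ on $Y$ with semi-invariants of weight $k\theta'$ on $N$. Hence the union of their nonvanishing loci in $Y$, for $k>0$, is $Y^{ss}=G\times^LN^{ss}$. It has a good quotient
\[
\pi:Y^{ss}\longrightarrow M':=M(Q',d',\theta').
\]
The subset $R^{st}$ of $Y$ is a union of nonvanishing loci of some of these semi-invariants, namely those which extend to $R$. Therefore $R^{st}=\pi^{-1}(U)$ for a nonempty open subset $U\subset M'$, and $U\cong R^{st}/G=M$. As $M$ is projective and $M'$ is irreducible, $U=M'$. We conclude that $M\cong M'$ and
\begin{equation}\label{eq: stable loci}
R^{st}=G\times^LN^{ss}.
\end{equation}

\textbf{Step 3.} \textit{The new triple is tight.}
By \eqref{eq: stable loci}, the stabilizer in $L$ of every point of $N^{ss}$ consists of scalars. If some point were strictly semistable, the direct sum of its stable Jordan--H\"older factors would be a point of $N^{ss}$ with a larger stabilizer. So $N^{ss}=N^{st}$, and the triple is fine. Finally,
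\[
G\times^L(N\setminus N^{st})=Y\setminus R^{st}
\]
has no component of codimension one, by the definition of $Y$. The same then holds for $N\setminus N^{st}$.
\end{proof}

In particular, every fine quiver moduli space of Picard number one is a Kronecker moduli space.

\subsection{Rescaling an Arrow}

For $w\in\Z^{Q_1}$, let $\Gm$ act on $R$ by
\[
(t*x)_\alpha=t^{w_\alpha}x_\alpha.
\]
This action commutes with $G$, and $x$ and $t*x$ have the same subrepresentations. It therefore descends to $M(Q,d,\theta)$.

In the underlying graph of a quiver, two arrows with the same endpoints count as a cycle.

\begin{lemma}\label{lemma: nontrivial action}
Let $(Q,d,\theta)$ be tight, and let $\beta$ be an arrow which lies on a cycle of the underlying graph. Put $w_\beta=1$ and $w_\alpha=0$ for $\alpha\ne\beta$. Then the resulting action on $M(Q,d,\theta)$ is nontrivial.
\end{lemma}

\begin{proof}
Suppose that the action is trivial. Then the vector field $\xi(x)=(w_\alpha x_\alpha)_\alpha$ is tangent to the fibers of the principal bundle $R^{st}\to M$. So there is a unique morphism
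\[
\gamma:R^{st}\longrightarrow\operatorname{Lie}(PG)
\quad\text{with}\quad\gamma(x)\cdot x=\xi(x).
\]
By uniqueness, $\gamma$ is $G$-equivariant. By tightness, it extends to an equivariant morphism on $R$.

Since $Q$ is acyclic, there are integers $h_i$ with $h_j>h_i$ for every arrow $i\to j$. The central one-parameter subgroup $(t^{h_i})_i$ of $G$ contracts $R$ to the origin and acts trivially on $\operatorname{Lie}(PG)$. Hence $\gamma$ is constant.

Its value is $G$-invariant, so it is represented by a tuple of scalars $(c_i)_i$. The equation $\gamma\cdot x=\xi(x)$ now says that $c_j-c_i=w_\alpha$ for every arrow $\alpha:i\to j$. Adding these equations with signs around a cycle through $\beta$ gives $0=\pm1$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma: small trees}
Let $(Q,d,\theta)$ be tight, with moduli space $M$ of positive dimension. If the underlying graph of $Q$ is a tree, then $\rho(M)\ge5$.
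\end{lemma}

\begin{proof}
Otherwise $Q$ has at most five vertices, by Lemma \ref{lemma: Picard}. A tree with at most five vertices is one of $A_1,\dots,A_5$, $D_4$, $D_5$ and $\widetilde D_4$.

In the Dynkin cases the form $q$ is positive definite, and \eqref{eq: dimension} gives $\dim M=0$. For $\widetilde D_4$ it is positive semidefinite, so $M$ is a curve and $\rho(M)=1$. But tightness gives $\rho(M)=4$, a contradiction.
\end{proof}

\section{Affine Cells}\label{section: cells}

\subsection{Fixed Components}

We recall the description of the fixed locus from \cite{Weist}, and include a proof to check that the fixed components are again fine.

\begin{construction}
Let $(Q,d,\theta)$ be a fine triple and $w\in\Z^{Q_1}$. The covering quiver $\widehat Q$ has vertex set $Q_0\times\Z$, and an arrow $(i,k)\to(j,k+w_\alpha)$ for every arrow $\alpha:i\to j$ and every $k\in\Z$. Put $\widehat\theta_{(i,k)}=\theta_i$.

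A finite-dimensional representation $\widehat X$ of $\widehat Q$ has a \emph{push-down} $X$, given by $X_i=\bigoplus_k\widehat X_{(i,k)}$. Thus $\widehat X$ is a representation of $Q$ together with a grading in which each arrow $\alpha$ has degree $w_\alpha$. The group $\Z$ acts by shifting the grading.
\end{construction}

\begin{lemma}\label{lemma: fixed components}
Suppose that $Q$ is acyclic, or that all $w_\alpha$ are positive. Then every connected component of the fixed locus of $M=M(Q,d,\theta)$ is a fine quiver moduli space.
\end{lemma}

\begin{proof}
Under either hypothesis, $\widehat Q$ is acyclic. A grading of $x\in R$ as above is the same as a one-parameter subgroup $\lambda$ of $G$ such that $\lambda(t)x=t*x$.

\textbf{Step 1.} \textit{Stability.}
Let $\widehat X$ have push-down $X$ of dimension vector $d$. Subrepresentations of $\widehat X$ are the graded subrepresentations of $X$. So $\widehat X$ is stable if $X$ is stable.

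If $X$ is not stable, then it is not semistable. Each $\lambda(t)$ permutes the subrepresentations of $X$ and preserves their dimension vectors. Hence it preserves the first step of the Harder--Narasimhan filtration. This step is therefore graded, and it destabilizes $\widehat X$. We conclude that
\[
\widehat X\text{ is semistable}\iff X\text{ is stable}\iff\widehat X\text{ is stable}.
\]
A dimension vector $e$ of $\widehat Q$ which pushes down to $d$ has coprime entries. So $M(\widehat Q,e,\widehat\theta)$ is a fine quiver moduli space whenever it is nonempty. In this case the support of $e$ is connected, and there are only finitely many such $e$ up to shift.

\textbf{Step 2.} \textit{Gradings of fixed points.}
Let $x\in R^{st}$ represent a fixed point, and put
\[
H=\{(g,t)\in G\times\Gm\mid gx=t*x\}.
\]
The projection $H\to\Gm$ is surjective, and its kernel is the group of scalars. So $H$ is a two-dimensional torus, and the projection splits. Two splittings differ by a one-parameter subgroup of scalars. Hence $x$ has a grading, and it is unique up to shift.

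\textbf{Step 3.} \textit{Conclusion.}
By the first two steps, push-down defines a bijective morphism
\[
\coprod_{e\text{ up to shift}}M(\widehat Q,e,\widehat\theta)\longrightarrow M^{\Gm}.
\]
The finitely many nonempty varieties on the left are projective and irreducible, so their images are the connected components of $M^{\Gm}$. These components are smooth. A bijective morphism between smooth irreducible complex varieties is an isomorphism, by Zariski's Main Theorem.
\end{proof}

\subsection{Attracting Sets}

\begin{thm}[Bia{\l}ynicki-Birula \cite{BB73,BB76}]\label{thm: BB}
Let $\Gm$ act on a smooth irreducible quasi-projective variety $M$, and suppose that $\lim_{t\to0}t*x$ exists for all $x\in M$. For a fixed component $Z$, let $M_Z$ be the set of points whose limit lies in $Z$.
\begin{enumerate}
\item The $M_Z$ are locally closed subvarieties which partition $M$. Zariski locally on $Z$, the limit map $p_Z:M_Z\to Z$ is equivariantly isomorphic to the projection from a product with a representation of $\Gm$ with positive weights.
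\item If $M$ is projective, the $M_Z$ are the successive differences of a filtration of $M$ by closed subsets. Moreover,
\[
b_i(M)=\sum_Zb_{i-2c_Z}(Z),\qquad c_Z=\operatorname{codim}_M M_Z .
\]
\end{enumerate}
\end{thm}

Exactly one $M_Z$ is open. We call the corresponding fixed component the \emph{source}.

\begin{lemma}\label{lemma: source}
If $Z$ is the source, then the restriction $\Pic(M)\to\Pic(Z)$ is surjective. In particular, $\rho(Z)\le\rho(M)$.
\end{lemma}

\begin{proof}
The restriction $\Pic(M)\to\Pic(M_Z)$ is surjective because $M_Z$ is open in the smooth variety $M$. The restriction $\Pic(M_Z)\to\Pic(Z)$ has the section $p_Z^*$.
\end{proof}

\begin{lemma}\label{lemma: lifting cells}
Let $Z$ be any fixed component, and let $U\subset Z$ be a locally closed subvariety isomorphic to an affine space. Then $p_Z^{-1}(U)$ is isomorphic to an affine space.
\end{lemma}

\begin{proof}
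By Theorem \ref{thm: BB}, $p_Z^{-1}(U)$ is the spectrum of a graded ring $B=\bigoplus_{j\ge0}B_j$ with $B_0=\C[U]$. Locally on $U$, this ring is a polynomial algebra on generators of positive degrees.

Put $I=\bigoplus_{j>0}B_j$. Then $I/I^2$ is a finitely generated graded projective $B_0$-module, so $I\to I/I^2$ has a graded $B_0$-linear section. The induced homomorphism
\[
\Sym_{B_0}(I/I^2)\longrightarrow B
\]
is surjective, by induction on the degree. In each degree, its source and target are projective $B_0$-modules of the same finite rank. Hence it is an isomorphism.

By the Quillen--Suslin theorem \cite{Quillen,Suslin}, finitely generated projective modules over the polynomial ring $B_0$ are free. So $B$ is a polynomial ring.
\end{proof}

\subsection{The Open Cell}

\begin{thm}\label{thm: open cell}
A fine quiver moduli space $M$ with $\rho(M)\le4$ has an open subset isomorphic to $\A^{\dim M}$.
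\end{thm}

\begin{proof}
We argue by induction on $\dim M$. There is nothing to prove for a point, so let $\dim M>0$.

By Proposition \ref{prop: tight}, we may write $M=M(Q,d,\theta)$ for a tight triple. The underlying graph of $Q$ is connected, and it is not a tree by Lemma \ref{lemma: small trees}. So it has a cycle. By Lemma \ref{lemma: nontrivial action}, rescaling an arrow on this cycle gives a nontrivial action of $\Gm$ on $M$.

Let $Z$ be the source. Then $\dim Z<\dim M$. By Lemmas \ref{lemma: fixed components} and \ref{lemma: source}, $Z$ is a fine quiver moduli space with $\rho(Z)\le4$. By induction, $Z$ has an open subset $U$ isomorphic to an affine space. Then $p_Z^{-1}(U)$ is open in $M_Z$, hence in $M$, and it is an affine space by Lemma \ref{lemma: lifting cells}.
\end{proof}

\begin{corollary}\label{cor: five vertices}
Let $Q$ be a quiver with at most five vertices, possibly with loops and oriented cycles. For every fine triple $(Q,d,\theta)$, the moduli space $M(Q,d,\theta)$ has an open subset isomorphic to an affine space.
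\end{corollary}

\begin{proof}
Put $w_\alpha=1$ for all arrows. This action contracts $\operatorname{Spec}\C[R]^G$ to a point. The moduli space is projective over that variety, so all limits as $t\to0$ exist. By Lemmas \ref{lemma: Picard}, \ref{lemma: fixed components} and \ref{lemma: source}, the source is a fine quiver moduli space of Picard number at most $4$. Now apply Theorem \ref{thm: open cell} and Lemma \ref{lemma: lifting cells}.
\end{proof}

\subsection{Kronecker Moduli Spaces}\label{subsection: Kronecker}

The higher Betti numbers control the Picard numbers of the other fixed components. This gives cells of positive codimension.

\begin{proposition}\label{prop: more cells}
Let $c\ge0$, and let $M$ be a fine quiver moduli space with $b_{2i}(M)\le4$ for $1\le i\le c+1$. Then $M$ contains finitely many disjoint locally closed affine spaces such that the complement of their union has codimension greater than $c$.
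\end{proposition}

\begin{proof}
We prove the statement for all $c$ by induction on $\dim M$; the empty set has infinite codimension. Let $\dim M>0$. Since $\rho(M)=b_2(M)\le4$, the proof of Theorem \ref{thm: open cell} provides a nontrivial action of $\Gm$. By Lemma \ref{lemma: fixed components}, its fixed components are fine quiver moduli spaces, and they have smaller dimension.

Let $Z$ be a fixed component with $c_Z\le c$. By Theorem \ref{thm: BB},
\[
b_{2i}(Z)\le b_{2i+2c_Z}(M)\le4\qquad\text{for }1\le i\le c-c_Z+1.
\]
By induction, $Z$ contains disjoint locally closed affine spaces whose complement has codimension greater than $c-c_Z$. Their preimages under $p_Z$ are affine spaces by Lemma \ref{lemma: lifting cells}, and the rest of $M_Z$ has codimension greater than $c$ in $M$. We take these preimages for all $Z$ with $c_Z\le c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Kronecker theorem}]
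The space $K$ is the moduli space for the quiver with two vertices and $m$ parallel arrows, with $d=(a,b)$ and $\theta=(b,-a)$. This triple is fine because $a$ and $b$ are coprime. Since $K$ is projective of positive dimension, Lemma \ref{lemma: Picard} gives $\Pic(K)\cong\Z$.

By \cite{KingWalter}, the cohomology ring of $K$ is generated by the Chern classes of the two universal bundles $\mathcal U_1$ and $\mathcal U_2$. So $H^4(K,\mathbb Q)$ is spanned by $c_2(\mathcal U_1)$, $c_2(\mathcal U_2)$ and the square of an ample class. Thus $b_2(K)=1$ and $b_4(K)\le3$, and Proposition \ref{prop: more cells} applies with $c=1$.

One of the resulting affine spaces is dense, hence open; call it $U$. Since $U$ is affine, $D=K\setminus U$ has pure codimension one. As $\Pic(U)=0$ and $U$ has no nonconstant invertible functions, the components of $D$ form a basis of $\Pic(K)$. So $D$ is a prime divisor which generates $\Pic(K)$.

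The remaining affine spaces lie in $D$ and cover it up to a subset of smaller dimension. One of them is therefore dense in $D$, and hence open in $D$. This proves (1).

By the Quillen--Suslin theorem, $\mathcal U_1$ and $\mathcal U_2$ are trivial on $U\cong\A^n$. After choosing trivializations, the universal representation becomes a polynomial map $\A^n\to\Hom(\C^a,\C^b)^m$. It is a section of $R^{st}\to K$ over $U$, which proves (2).
\end{proof}

\subsection{Larger Picard Number}

Without a bound on the Picard number, the induction stops at tight triples whose underlying graph is a tree.

\begin{proposition}\label{prop: reduction to trees}
Let $\mathcal T$ be the class of moduli spaces of tight triples whose underlying graph is a tree.
\begin{enumerate}
\item If every member of $\mathcal T$ of Picard number at most $r$ contains an open affine space, then so does every fine quiver moduli space of Picard number at most $r$.
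\item If every member of $\mathcal T$ has a cell decomposition, then so does every fine quiver moduli space.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the dimension. Let $M$ be a fine quiver moduli space which is not in $\mathcal T$. By Proposition \ref{prop: tight} and Lemmas \ref{lemma: nontrivial action} and \ref{lemma: fixed components}, it has an action of $\Gm$ whose fixed components are fine quiver moduli spaces of smaller dimension.

For (1), apply the induction hypothesis to the source, using Lemmas \ref{lemma: source} and \ref{lemma: lifting cells}.

For (2), choose a cell decomposition of every fixed component $Z$. By Lemma \ref{lemma: lifting cells}, it pulls back to a cell decomposition of $M_Z$. These decompositions refine the filtration in Theorem \ref{thm: BB} to a cell decomposition of $M$.
\end{proof}

\begin{remark}
The bound in Lemma \ref{lemma: small trees} is sharp. The moduli space of five points on $\PP^1$ with equal weights is a fine moduli space for the five-subspace quiver. It is the quintic del Pezzo surface, which has Picard number $5$ and finite automorphism group. This surface does contain $\A^2$, but that chart cannot come from a torus action on the surface. Extending Theorem \ref{main theorem} to Picard number $5$ therefore requires a further argument.
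\end{remark}

\end{document}
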